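\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\title{Persistent Frequency Mismatch in Strongly Coupled\\
Ikeda Time-delay Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Two Ikeda time-delay systems coupled in one direction have been reported, on
numerical evidence, to reach phase synchronization (PS) but not exact
generalized synchronization as the coupling grows. The limit of strong coupling
is analyzed here rigorously, with phases defined by the turning points of the
signals. It is shown that the mean frequencies need not lock, however strong the
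coupling, and their limiting ratio is obtained in closed form under regularity
conditions on the drive. For non-phase-coherent drives there is a universal
threshold. The mismatch persists at all large couplings if the dead band of the
phase detector is below the feedback gain of the response, and it disappears in
the limit if the dead band is above that gain. For phase-coherent drives a sharp
criterion for PS is found. The mismatch is invisible to the recurrence indices
and to localized sets. It is also shown that, on attractors without equilibria,
exactly one conditional Lyapunov exponent saturates and all the others tend to
$-\infty$.
\end{abstract}

\section{Introduction}

The synchronization of chaotic oscillators~\cite{fy,pc} takes several forms. In
chaotic phase synchronization (CPS) the difference of the phases stays bounded,
so that the mean frequencies agree~\cite{rpk,book}. In generalized
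synchronization (GS) the response becomes a function of the drive, and two
copies of the response approach each other~\cite{gs}. Both are hard to study in
time-delay systems, whose attractors usually have no evident centre of rotation.

Senthilkumar, Lakshmanan and Kurths found a transition from CPS to GS in
piecewise linear and Mackey--Glass systems~\cite{slk0}. In Ref.~\cite{slk} they
turned to coupled Ikeda systems. Having no explicit phase for these attractors,
they inferred CPS at strong coupling from recurrence indices~\cite{romano},
Lyapunov exponents and localized sets~\cite{pereira}. They did not observe exact
GS, and suggested as a reason that the exponents of the response fail to
saturate. Later work on networks containing Ikeda units found CPS and GS
together, again through indirect indices~\cite{sslk}. The available stability
theorems give sufficient conditions for identically driven delay systems to
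converge~\cite{sslk,lw,cabm} and do not address their frequencies. In
low-dimensional oscillators with a large mismatch, Zheng and Hu observed
numerically that GS can precede CPS~\cite{zh}, an effect later traced to the
presence of several time scales~\cite{hkl}.

In this paper we compute the mean frequency of the Ikeda response in the limit of
strong coupling. The response approaches a magnified copy of the drive, but it
carries a fast ripple whose curvature is of the same order as that of the copy.
The ripple creates additional turning points, and their number does not tend to
zero. This leads to an explicit limiting frequency ratio (Theorem~\ref{t1}), a
universal threshold for non-phase-coherent drives (Theorem~\ref{t2}) and a
criterion for CPS (Theorem~\ref{t3}). We also determine which conditional
exponents saturate (Theorem~\ref{t4}). GS is a by-product of that estimate, so
the strongly coupled system can be in GS without being in CPS. The counting of
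crossings to define a frequency goes back to Rice~\cite{rice,fsh}, and the
averaging of a nonlinearity by a fast signal is the classical idea of dither and
vibrational control~\cite{zs,lehman}.

The paper is organized as follows. Section~2 defines the phases, and Sec.~3
collects the properties of the drive that we need. Section~4 treats in turn the
frequencies, the Lyapunov spectrum and the indirect indicators of CPS. Section~5
summarizes the results and their limits.

\section{Phases of time-delay signals}

A phase that needs no centre of rotation is obtained by adding $\pi$ at every
maximum and minimum of the signal. Up to a bounded error, this is the
Poincar\'e phase of the maxima~\cite{book}, and also the curvature
phase~\cite{osipov} of the curve $(x,\dot x)$ whenever the latter is defined. In
practice a turning point is registered only when the velocity passes through a
dead band $[-h,h]$.

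Accordingly, for a continuous function $g$, an interval $I$ and $h\ge0$, let
$N_h(g;I)$ be the largest $n$ for which there are times $t_0<\dots<t_n$ in $I$
at which $|g|>h$ and the signs of $g$ alternate. We put $N_h=0$ if there are no
such times. The phase of a signal $x$ and its mean frequency are
\[
\phi(t)=\pi N_h(\dot x;[0,t]),\qquad \Omega=\lim_{t\to\infty}\phi(t)/t .
\]
For $h=0$ all extrema are counted. Two properties follow from the definition.
First,
\begin{equation}\label{stab}
N_{h+\eps}(g;I)\le N_h(\tilde g;I)\qquad\text{if }\ \sup_I|g-\tilde g|\le\eps .
\end{equation}
Second, for adjacent closed intervals $I$ and $J$, the number
$N_h(g;I\cup J)-N_h(g;I)-N_h(g;J)$ is $0$ or $1$, and it is $0$ if $|g|>h$ at the
common endpoint. For a stationary ergodic signal, the superadditive ergodic
theorem therefore shows that $\Omega$ exists and is almost surely constant, with
\begin{equation}\label{freq}
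0\le \frac{\Omega}{\pi}-\E N_h(\dot x;[0,1])\le \Pr\{|\dot x(0)|\le h\}.
\end{equation}
The expectation on the left is understood to be infinite when $\Omega$ is.

\section{The Ikeda time-delay system}

The drive is the Ikeda equation~\cite{ikeda}
\begin{equation}\label{drive}
\dot x(t)=-ax(t)+b_1\sin x(t-\tau_1),\qquad a,b_1,\tau_1>0 .
\end{equation}
We consider its solutions that are bounded on $\R$, with the topology of locally
uniform convergence. They form a compact set and satisfy
\[
x(t)=b_1\int_{-\infty}^te^{-a(t-s)}\sin x(s-\tau_1)\,ds .
\]
In particular $|x|<b_1/a$ for every nonconstant solution. These solutions are
analytic (cf.~\cite{nussbaum}). Indeed, repeated differentiation of
(\ref{drive}) gives $\sup|x^{(n)}|\le X^{(n)}(0)$ for $n\ge1$, where
$\dot X=aX+2b_1e^X$ and $X(0)=0$. Hence they extend holomorphically to a common
strip, with a common bound.

The statistics of the drive are described by an ergodic translation-invariant
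probability measure $\mu$ on these solutions. We call its support $\A$ the
attractor. We assume that $\mu$ is not concentrated on an equilibrium. Almost
every solution is then nonconstant, the zeros of $\dot x$ are isolated, and
$\mu\{\dot x(0)=0\}=0$. Let $\Omega_1$ be the frequency of the drive for $h=0$.
It is positive, since a bounded monotone solution converges.

We assume throughout that $\Omega_1<\infty$. This is automatic if $\A$ contains
no equilibrium. In that case compactness and Hurwitz's theorem bound the number
of zeros of $\dot x$ and $\ddot x$ on a unit interval, uniformly on $\A$.

A zero $t_j$ of $\dot x$ is a \emph{simple extremum} if $w=\ddot x(t_j)\ne0$. For
a quantity $f$ attached to simple extrema we write
\[
S[f]=\E\sum_{t_j\in[0,1)}f(t_j),\qquad \langle f\rangle=S[f]/S[1].
\]
A property has \emph{positive rate} if $S$ of its indicator is positive. Simple
extrema persist under perturbation. Thus an open condition has positive rate as
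soon as it holds at one simple extremum of one solution in $\A$.

At any zero of $\dot x$ we have $ax(t_j)=b_1\sin x(t_j-\tau_1)$. Differentiating
(\ref{drive}) then gives
\begin{equation}\label{curv}
|\ddot x(t_j)|=\sqrt{b_1^2-a^2x(t_j)^2}\;|\dot x(t_j-\tau_1)| .
\end{equation}
For a nonconstant solution the square root is positive. So the multiple zeros of
$\dot x$ are exactly the singular points of the curve $(x(t),x(t-\tau_1))$, at
which small loops can be born. This motivates the following terms.
\begin{itemize}
\item The drive is \emph{phase-coherent} if no solution in $\A$ has
$\dot x(0)=\ddot x(0)=0$.
\item The drive \emph{has a cusp} if some nonconstant $\xi\in\A$ with
$\dot\xi(0)=\ddot\xi(0)=0$ is a limit of solutions in $\A$ that have a simple
extremum at $0$. This is our precise form of non-phase-coherence.
\item The drive is \emph{regular} if
\begin{equation}\label{reg}
\lim_{\eta\to0}\ \limsup_{\eps\to0}\ \eps^{-1}
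\mu\{|\dot x(0)|\le\eps,\ |\ddot x(0)|\le\eta\}=0 .
\end{equation}
\end{itemize}
Every phase-coherent drive is regular. So is every drive for which
$(\dot x,\ddot x)$ has a bounded density near the origin.

\begin{lemma}\label{lreg}
Let the drive be regular, and put
$Y_\eps=\eps^{-1}|\{t\in[0,1]:|\dot x(t)|\le\eps\}|$. Almost surely all zeros of
$\dot x$ are simple, and $S[1/|w|]<\infty$. Moreover
$\E[Y_\eps\mathbf 1_{B_\eps}]\to0$ as $\eps\to0$ whenever $\mu(B_\eps)\to0$.
\end{lemma}

\begin{proof}
Write $Y_\eps=Y'+Y''$, according as $|\ddot x|>\eta$ or $|\ddot x|\le\eta$. The
third derivative is uniformly bounded, so $[0,1]$ can be cut into $C(\eta)$
pieces on which $\ddot x$ varies by at most $\eta/2$. Each piece contributes at
most $4/\eta$ to $Y'$. Thus $Y'$ is bounded independently of $x$ and $\eps$. By
stationarity, $\E Y''$ is the quantity in (\ref{reg}). This proves the last claim
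and shows that $\E Y_\eps$ stays bounded.

Finally, $\liminf Y_\eps\ge\sum2/|\ddot x(t_j)|$, where the sum runs over the
zeros in $(0,1)$ and is infinite if one of them is multiple. Fatou's lemma gives
the other claims.
\end{proof}

\section{CPS in coupled Ikeda time-delay systems}

Let $x_1=x$ solve (\ref{drive}). As in Ref.~\cite{slk}, the response is
\begin{equation}\label{resp}
\dot x_2(t)=-ax_2(t)+b_2\sin x_2(t-\tau_2)+b_3\sin x_1(t-\tau_1),
\end{equation}
with $b_2,b_3,\tau_2>0$. We abbreviate
\[
k=b_3/b_1,\qquad b=b_2,\qquad \tau=\tau_2,
\]
and let $k\to\infty$ with all other parameters fixed.

For each $k$ we take any \emph{stationary regime}, that is, an ergodic invariant
measure on pairs of bounded solutions whose first marginal is $\mu$. One exists
by the Krylov--Bogolyubov argument, and Theorem~\ref{t4} will show that it is
unique for large $k$. Its response frequency is denoted by $\Omega_2(k,h)$.

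The coupling term equals $k(\dot x+ax)$. Hence $y=x_2-kx$ satisfies
\begin{equation}\label{yeq}
\dot y(t)=-ay(t)+b\sin\big(kx(t-\tau)+y(t-\tau)\big),
\end{equation}
and every response that is bounded on $\R$ obeys
\begin{equation}\label{ybd}
|y|\le b/a,\qquad |\dot y|\le b+a|y|\le 2b .
\end{equation}

Let $\|A\|_V=\sup|A|+\operatorname{Var}A$. Take a nonconstant $x$, a compact
interval $I$ and a function $A$ of bounded variation on $I$. Put
$E=\{t\in I:|\dot x|\le\eta\}$ and $G=\mathbf 1_{I\setminus E}A/(ik\dot x)$,
taken right-continuous. Integration by parts gives, for $s<t$ in $I$,
\begin{equation}\label{ibp}
\int_s^te^{ikx}A=\big[e^{ikx}G\big]_s^t-\int_s^te^{ikx}\,dG
+\int_{E\cap[s,t]}e^{ikx}A,\qquad \|G\|_V\le\frac{C\|A\|_V}{k\eta}.
\end{equation}
Here $C$ depends only on the number of intervals of monotonicity of $\dot x$ in
$I$. Also $|E|\to0$ as $\eta\to0$. If $\A$ contains no equilibrium, then $C$ is
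uniform on $\A$. The convergence of $|E|$ is then uniform too, by Dini's theorem,
since $|E|$ is upper semicontinuous in $x$.

\begin{lemma}\label{ly}
For nonconstant $x$, we have $y\to0$ as $k\to\infty$, uniformly on compact time
intervals and over all bounded responses. If $\A$ contains no equilibrium, the
convergence is uniform in $t\in\R$ and $x\in\A$.
\end{lemma}

\begin{proof}
By (\ref{yeq}),
\[
y(t+\tau)=b\operatorname{Im}\int_{-\infty}^te^{ikx(s)}e^{-a(t-s)+iy(s)}\,ds .
\]
The part $s<t-\ell$ contributes at most $be^{-a\ell}/a$. To the rest apply
(\ref{ibp}), with $\|A\|_V\le2+2b\ell$. Let $k\to\infty$, then $\eta\to0$, and
then $\ell\to\infty$.
\end{proof}

\subsection{Mean frequencies}

To each simple extremum $t_j$ of the drive we attach the numbers
\[
w=\ddot x(t_j),\qquad v=\dot x(t_j-\tau),\qquad p=x(t_j-\tau),\qquad
\gamma=\frac{b|v|}{|w|}.
\]
None of them depends on the coupling. Let $\gamma_*\le\infty$ be the essential
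supremum of $\gamma$. Define $L(\gamma,h)=0$ for $\gamma\le1$, and
\begin{equation}\label{L}
L(\gamma,h)=\frac1\pi\Big[\sqrt{\gamma^2-1}-\arccos\frac1\gamma
-\frac{\gamma h}{b}\Big]_+\qquad(\gamma>1),
\end{equation}
where $[\,\cdot\,]_+$ is the positive part. Densities of sets of couplings refer
to Lebesgue measure on $[0,K]$ as $K\to\infty$.

\begin{theorem}[Limiting frequency ratio]\label{t1}
Let the drive be regular, and let the distribution of $p$ have no atoms. For
every $h>0$,
\begin{equation}\label{main}
\frac{\Omega_2(k,h)}{\Omega_1}\longrightarrow1+2\langle L(\gamma,h)\rangle
\end{equation}
as $k\to\infty$ along a set of density one. If the distribution of $p$ is
absolutely continuous, no couplings need be excluded. For $h=0$ the right side is
a lower bound for the lower limit, in the same sense.
\end{theorem}

\begin{theorem}[Universal threshold]\label{t2}
Let the drive have a cusp $\xi$, and let $\tau_2$ lie outside the discrete set on
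which $\dot\xi(-\tau_2)=0$.
\begin{enumerate}
\item[(i)] If $0\le h<b_2$, there is $c>0$ such that
$\Omega_2(k,h)\ge\Omega_1+c$ for all large $k$.
\item[(ii)] If $h>b_2$, and either the drive is regular or $\A$ contains no
equilibrium, then $\Omega_2(k,h)\to\Omega_1$.
\end{enumerate}
\end{theorem}

\noindent Part (i) needs no regularity and no assumption on $p$. In that range
the phase difference grows linearly in time at every large coupling. The
threshold $h=b_2$ does not depend on the damping, the delays or the statistics of
the drive.

\begin{theorem}[Criterion for CPS]\label{t3}
Let $h=0$.
\begin{enumerate}
\item[(i)] If the drive is phase-coherent and $\gamma_*<1$, then for all large
$k$ the phases of drive and response differ by at most $2\pi$ at all times.
\item[(ii)] If extrema with $\gamma>1$ and $p\ne0$ have positive rate, there is
$c>0$ such that $\Omega_2(k,0)\ge\Omega_1+c$ for a set of $k$ of positive lower
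density.
\item[(iii)] Let $\gamma_0\approx4.60$ solve $L(\gamma_0,0)=1$. If
$\gamma_*>\gamma_0$, there is $c>0$ such that $\Omega_2(k,0)\ge\Omega_1+c$ for all
large $k$.
\end{enumerate}
\end{theorem}

\noindent The next statement needs no information on the shape of the attractor.
It includes the case of two identical Ikeda systems.

\begin{corollary}\label{cor}
Let $b_2\ge b_1$. Suppose that $\tau_2=\tau_1$, or that $\mu$ is mixing and
$\tau_2$ is sufficiently large. Then the conclusion of Theorem~\ref{t3}(ii) holds.
\end{corollary}

The proofs rest on a local model. Near a simple extremum, on the time scale
$1/k$, the velocity of the response is close to a ramp plus a sinusoid,
\begin{equation}\label{F}
F(\sigma)=w\sigma+b\sin(kp+v\sigma).
\end{equation}
Let $\psi=\pi$ if $wv>0$ and $\psi=0$ otherwise, and put
\begin{equation}\label{n}
n_k(h)=\#\{m\in\mathbb Z:\ |kp-\psi-2\pi m|<\pi L(\gamma,h)\}.
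\end{equation}
This number is nonincreasing in $h$ and is at most $1+\gamma/\pi$. It is at least
$1$ if $L>1$.

\begin{lemma}\label{lramp}
$N_h(F;\R)=1+2n_k(h)$.
\end{lemma}

\begin{proof}
For $\gamma\le1$ the function $F$ is monotone and the count is $1$. Let
$\gamma>1$. We take $w>0$, the other case being symmetric.

The intervals on which $F$ decreases are centred at the points $\sigma_m$ with
$kp+v\sigma_m=\psi+2\pi m$. They have half-width $u/|v|$, where
$u=\arccos(1/\gamma)$. On the $m$th interval $F$ falls from $w\sigma_m+D$ to
$w\sigma_m-D$, where
\[
D=b\sin u-\frac{|w|}{|v|}\,u
=\frac b\gamma\Big(\sqrt{\gamma^2-1}-\arccos\frac1\gamma\Big).
\]
This fall crosses the whole band exactly when $|w\sigma_m|<D-h$. Since
$|w/v|=b/\gamma$, that is the condition in (\ref{n}).

It remains to see that every passage from above $h$ to below $-h$ corresponds to
such a fall. Suppose that the passage ends at $\sigma$, and consider the last
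local maximum before $\sigma$. The maxima increase from left to right, so this
one exceeds $h$. The next minimum is at most $F(\sigma)<-h$. Different passages
give different maxima, because between two consecutive maxima $F$ falls only once
and rises only once. Hence there are $n_k(h)$ downward passages. As $F$ runs from
$-\infty$ to $+\infty$, there is one more upward passage.
\end{proof}

\begin{proposition}\label{prop}
For $h\ge0$, $\eps>0$ and $\Gamma<\infty$,
\begin{equation}\label{low}
\Omega_2(k,h)\ge\Omega_1+2\pi S[\mathbf 1_{\gamma\le\Gamma}\,n_k(h+\eps)]-o(1).
\end{equation}
If the drive is regular and $0<\eps<h$, then also
\begin{equation}\label{up}
\Omega_2(k,h)\le\Omega_1+2\pi S[n_k(h-\eps)]+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Fix a nonconstant $x$ with $\dot x(0)\dot x(1)\ne0$, and write
$Z_k=N_h(\dot x_2;[0,1])$. By (\ref{ybd}), wherever $k|\dot x|>h+2b$ the velocity
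$\dot x_2$ lies outside the band and has the sign of $\dot x$.

Cut $[0,1]$ into intervals that contain at most one zero of $\dot x$ each, with
no zero at an endpoint. For large $k$, the number $Z_k$ is the sum of the counts
on these intervals. An interval without a zero contributes nothing. An interval
on which $\dot x$ changes sign contributes at least $1$.

Let $t_j$ be a simple zero and choose $R>(h+\eps+2b)/|w|$. For large $k$, all
passages on its interval occur in the window $|t-t_j|\le R/k$. Equation
(\ref{yeq}) and Taylor's formula give, for $|\sigma|\le R$,
\[
\dot x_2(t_j+\sigma/k)=F(\sigma)+O\Big(\frac{R^2}{k}+\sup_{[-\tau,1]}|y|\Big).
\]
By Lemma~\ref{ly} the error is eventually below $\eps$, for all responses at
once. For $|\sigma|\ge R$ we have $|F|>h+\eps$, and $F$ has the sign of $w\sigma$.
By (\ref{stab}) and Lemma~\ref{lramp}, the interval contributes at least
$1+2n_k(h+\eps)$. If $\eps<h$, it contributes at most $1+2n_k(h-\eps)$.

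Consequently, for all $k$ beyond a value that depends only on $x$,
\[
Z_k\ge N_0(\dot x;[0,1])+2\sum_j\mathbf 1_{\gamma\le\Gamma}\,n_k(h+\eps).
\]
The right side is at most $(3+2\Gamma/\pi)N_0(\dot x;[0,1])$, which is integrable.
The expected shortfall, conditioned on $x$, is thus dominated and eventually
zero. Dominated convergence and (\ref{freq}) give (\ref{low}).

For a regular drive all zeros are almost surely simple. So eventually
\[
Z_k\le N_0(\dot x;[0,1])+2\sum_jn_k(h-\eps).
\]
We must control the exceptional $x$. Differentiation of (\ref{yeq}) gives
\begin{equation}\label{acc}
\ddot x_2(t)=k\ddot x(t)+kb\,\dot x(t-\tau)\cos x_2(t-\tau)+O(1),
\end{equation}
with a uniform remainder. Hence $|\ddot x_2|\le Ck$, and each passage spends a
time at least $2h/(Ck)$ inside the band. During that time
$|\dot x|\le(h+2b)/k$. It follows that
\[
Z_k\le C'\,Y_{(h+2b)/k}
\]
for every response. The conditional expected excess is nonzero only on a set of
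drives whose measure tends to zero. Its mean therefore tends to zero by
Lemma~\ref{lreg}. The last term in (\ref{freq}) is at most
$\mu\{|\dot x(0)|\le(h+2b)/k\}$, which also tends to zero. This proves (\ref{up}).
\end{proof}

The dependence of $n_k$ on the angle $kp$ is removed by the following lemma. A
bar denotes the average over $h'\in[h_1,h_2]$, where $0\le h_1<h_2$.

\begin{lemma}\label{lav}
Let $\chi$ be the indicator of a set of extrema, independent of $k$, with
$S[\chi\gamma]<\infty$. Put $Q(k)=S[\chi\bar n_k]-S[\chi\bar L]$.
\begin{enumerate}
\item[(a)] If $p$ has an absolutely continuous distribution, then $Q(k)\to0$.
\item[(b)] If its distribution has no atoms, then $K^{-1}\int_0^K|Q|\,dk\to0$.
\item[(c)] If $\chi=0$ whenever $p=0$, then $K^{-1}\int_0^KQ\,dk\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As a function of $kp-\psi$, the count (\ref{n}) has mean $L$ and Fourier
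coefficients $\sin(l\pi L)/(l\pi)$ for $l\ne0$. Where $L>0$, it is affine in $h'$
with slope $-\gamma/(\pi b)$, and $\gamma>1$. Thus $\bar n_k$ is a continuous
function of the angle, and its coefficients are at most
$2b/[\pi l^2(h_2-h_1)]$ in modulus. It follows that
\[
Q(k)=\sum_{l\ne0}\int e^{ilkp}\,m_l(dp),
\]
where the complex measure $m_l$ has a density $O(l^{-2})$ with respect to the
distribution of $p$.

The series converges uniformly in $k$, so it can be treated term by term. Claim
(a) is the Riemann--Lebesgue lemma. Claim (b) follows from Wiener's theorem, by
which the mean square of the Fourier transform of a finite measure is the sum of
the squared moduli of its atoms~\cite{katz}. Claim (c) holds because the mean of
$e^{ilkp}$ over $k$ vanishes for $p\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
By Lemma~\ref{lreg}, $\Omega_1=\pi S[1]$ and $S[\gamma]<\infty$. In (\ref{low}),
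bound $n_k(h+\eps)$ from below by its average over $[h+\eps,h+2\eps]$. In
(\ref{up}), with $2\eps<h$, bound $n_k(h-\eps)$ from above by its average over
$[h-2\eps,h-\eps]$. Lemma~\ref{lav} then gives
\[
2\pi S[\mathbf 1_{\gamma\le\Gamma}L(\gamma,h+2\eps)]-e(k)
\le\Omega_2-\Omega_1\le2\pi S[L(\gamma,h-2\eps)]+e(k).
\]
The error $e(k)\ge0$ tends to zero in the mean over $k$. It tends to zero in the
ordinary sense if $p$ is absolutely continuous.

Since $L\le\gamma/\pi$, both main terms tend to $2\pi S[L(\gamma,h)]$ as
$\eps\to0$ and $\Gamma\to\infty$. So for each tolerance the exceptional couplings
lie in a set of density zero, or in a bounded set in the absolutely continuous
case. A diagonal choice yields a single set of density one. The lower bound is
valid for $h=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Along the simple extrema that converge to the cusp, $w\to0$ while
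$v\to\dot\xi(-\tau)\ne0$. Hence arbitrarily large values of $\gamma$ have positive
rate.

For (i), choose $\eps$ with $h+\eps<b$. By (\ref{L}),
$L(\gamma,h+\eps)\to\infty$ as $\gamma\to\infty$. For some $\Gamma$, the extrema
with $\gamma\le\Gamma$ and $L(\gamma,h+\eps)>1$ therefore have positive rate. Each
of them has $n_k(h+\eps)\ge1$ for every $k$, and (\ref{low}) gives the claim.

For (ii), (\ref{low}) shows that $\liminf\Omega_2\ge\Omega_1$. If the drive is
regular, take $\eps<h-b$. Then $L(\gamma,h-\eps)=0$ for all $\gamma$, and
(\ref{up}) gives the converse inequality. If $\A$ contains no equilibrium,
Lemma~\ref{ly} and (\ref{ybd}) give $|\dot y|\le h$ at all times, for large $k$.
Then $\dot x$ has the sign of $\dot x_2$ wherever $|\dot x_2|>h$, so that
$\Omega_2\le\Omega_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
(i) By compactness there is $\eta_0>0$ such that, on $\A$, $|\dot x|\le\eta_0$
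implies $|\ddot x|\ge\eta_0$. For large $k$, each component of
$\{t:|\dot x|\le3b/k\}$ is thus an interval of length $O(1/k)$ around one simple
extremum. By (\ref{ybd}), $\dot x_2$ has opposite signs at its ends and has no
zeros outside these intervals. Inside, (\ref{acc}) gives
\[
\ddot x_2/k=w+bv\cos x_2(t-\tau)+O(1/k).
\]
This has the sign of $w$, since $|w|-b|v|\ge(1-\gamma_*)\eta_0$. So each interval
contains exactly one extremum of each signal, and the two counts on $[0,t]$
differ by at most $2$.

(ii) Let $\chi$ be the indicator of $\{\gamma\le\Gamma,\ p\ne0\}$. Choose $\Gamma$
and $\eps$ so that $S[\chi L(\gamma,2\eps)]>0$, and average over $[\eps,2\eps]$.
The function $k\mapsto S[\chi\bar n_k]$ is bounded and nonnegative. By
Lemma~\ref{lav}(c) it has a positive mean. It therefore exceeds half of that mean
on a set of positive lower density. Now apply (\ref{low}).

(iii) For suitable $\eps$ and $\Gamma$, the extrema with $L(\gamma,\eps)>1$ and
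$\gamma\le\Gamma$ have positive rate. Apply (\ref{low}) again.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We first find a simple extremum with $x(t_j)\ne0$. A typical solution has
infinitely many critical points, and by Rolle's theorem one of them, $t$, has
$x(t)\ne0$. Suppose that $\dot x$ vanishes there to order $m\ge2$. We have
\[
\ddot x(t)+a\dot x(t)=b_1\cos x(t-\tau_1)\,\dot x(t-\tau_1),
\]
and the cosine is nonzero at a critical point because $|x|<b_1/a$. So $\dot x$
vanishes to order $m-1$ at $t-\tau_1$. Also $x(t-\tau_1)\ne0$, because
$ax(t)=b_1\sin x(t-\tau_1)$. Repeating this step, we reach the required extremum.

If $\tau_2=\tau_1$, then $p\ne0$ at this extremum, and (\ref{curv}) gives
\[
\gamma=\frac{b_2}{\sqrt{b_1^2-a^2x(t_j)^2}}>1 .
\]

In the mixing case let $M=\max_\A|\dot x(0)|$. By (\ref{curv}), $|w|<b_2M'$ for
some $M'<M$. For small $\delta>0$, the solutions with $|\dot x|>M'$ and $x\ne0$
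on $[-\delta,\delta]$ form a nonempty open subset of $\A$. So do the solutions
having a simple extremum in $(-\delta,\delta)$ with $|w|<b_2M'$. By mixing, for
all large $\tau_2$ the first event at time $-\tau_2$ and the second at time $0$
occur together with positive probability. This gives $\gamma>1$ and $p\ne0$ at a
positive rate.
\end{proof}

\subsection{Spectrum of Lyapunov exponents}

Let $\lambda_1\ge\lambda_2\ge\dots$ be the Lyapunov exponents of the response
equation (\ref{resp}), linearized in $x_2$ along a stationary regime. We use the
fact that $\lambda_1+\dots+\lambda_j$ is the growth rate of the maximal expansion
$V_j$ of $j$-dimensional volumes, and that $V_j$ is
submultiplicative~\cite{blum}.

\begin{theorem}\label{t4}
The following hold as $k\to\infty$.
\begin{enumerate}
\item[(i)] For every $j\ge2$, $\lambda_j\to-\infty$. If the zeros of $\dot x$ are
almost surely simple, then
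\[
\limsup_{k\to\infty}\frac{\lambda_1+\dots+\lambda_j}{\ln k}\le-\frac{j-1}{2\tau_2}.
\]
\item[(ii)] If $\A$ contains no equilibrium, then $\lambda_1\to-a$.
\item[(iii)] There are numbers $a_k\to a$ such that, for almost every drive, any
two solutions $x_2,x_3$ of (\ref{resp}) satisfy
$\limsup_{t\to\infty}t^{-1}\ln|x_2-x_3|\le-a_k$. For large $k$ the bounded response
is unique, and so is a function of the drive.
\end{enumerate}
\end{theorem}

\begin{proof}
Both the linearized equation and the equation for $\Delta=x_2-x_3$ have the form
\[
\dot\Delta(t)=-a\Delta(t)+b\,c(t-\tau)\Delta(t-\tau),\qquad
c=\operatorname{Re}(e^{ikx}A_0).
\]
In the first case $A_0=e^{iy}$. In the second, $A_0$ is the average of $e^{iy}$
over the segment joining the two values of $y$. After a transient, (\ref{yeq})
gives $|A_0|\le1$ and $|\dot A_0|\le3b$.

Put $z=e^{at}\Delta$ and $B=be^{a\tau}$. Describe $z$ on $[0,\tau]$ by the pair
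$(q,g)$, where $q=z(\tau)$ and $g=z-q$. One delay step is the map
\[
T(q,g)=(q,0)+B\big(Wf(0),-Wf\big),\qquad f=q+g,\qquad Wf(s)=\int_s^\tau cf .
\]
We give $(q,g)\in\R\times L^1[0,\tau]$ the norm $|q|+\|g\|_*$, where
\[
\|f\|_*=\inf\{\|f_1\|_V+k^{1/2}\|f_2\|_{L^1}:\ f=f_1+f_2\}
\]
is a $K$-functional of interpolation theory~\cite{bl}. For fixed $k$ it is
equivalent to the $L^1$ norm. The step $T$ maps this space boundedly into
continuous functions, so the exponents are the usual ones.

Let $r_k(x)$ be the supremum of $B(|Wf(0)|+\|Wf\|_*)$ over $\|f\|_*\le1$ and all
$A_0$ with the above bounds. It is lower semicontinuous in $x$, and
\begin{equation}\label{T}
\|T\|\le1+r_k,\qquad \|T|_{q=0}\|\le r_k .
\end{equation}
Since $|Wf(0)|+\|Wf\|_V\le3\|f\|_{L^1}$, we have $r_k\le3B\max(\tau,1)$ for
$k\ge1$. The same inequality shows that the part $f_2$ contributes
$O(k^{-1/2})$ to $r_k$.

To the part $f_1$ apply (\ref{ibp}), with $A=A_0f_1$ and $t=\tau$. We estimate the
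term $e^{ikx(s)}G(s)$ in $L^1$ and all the other terms in $\|\cdot\|_V$. This gives
\[
r_k\le C\Big(k^{-1/2}+|E|+\frac1{k\eta}
+k^{-1/2}\int_{[0,\tau]\setminus E}\frac{dt}{|\dot x|}\Big).
\]
The choice $\eta=k^{-1/4}$ shows that $r_k\to0$ for every nonconstant $x$. The
convergence is uniform on $\A$ if $\A$ contains no equilibrium. If the zeros of
$\dot x$ in $[0,\tau]$ are simple, then $|E|=O(\eta)$ and the integral is
$O(\ln(1/\eta))$. The choice $\eta=k^{-1/2}$ then gives
\begin{equation}\label{r}
r_k\le C(x)\,k^{-1/2}\ln k .
\end{equation}

(i) A subspace of dimension $j$ meets $\{q=0\}$ in dimension at least $j-1$.
By John's theorem its norm, and that of its image, are Euclidean up to factors
depending only on $j$. Hadamard's inequality and (\ref{T}) thus give
$V_j(T)\le C_j(1+r_k)r_k^{j-1}$. Hence
\[
\lambda_1+\dots+\lambda_j\le C_j'+\frac{j-1}{\tau}\,\E\ln r_k ,
\]
with $C_j'$ independent of $k$. As $r_k$ is bounded above, Fatou's lemma gives
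$\E\ln r_k\to-\infty$. Under (\ref{r}) it gives
$\limsup\E\ln r_k/\ln k\le-1/2$. Both claims follow, since
$\lambda_j\le(\lambda_1+\lambda_2)/2$ for $j\ge2$.

(ii) Let $r=\sup_\A r_k$, which tends to zero. For $r\le1/4$ the cone
$\|g\|_*\le|q|$ is invariant, and in it each step multiplies $|q|$ by at least
$1-2r$. With (\ref{T}) this gives
$\ln(1-2r)\le\tau(\lambda_1+a)\le\ln(1+r)$.

(iii) Put $a_k=a-\tau^{-1}\E\ln(1+r_k)$. Bounded convergence gives $a_k\to a$.
Consider the Birkhoff limit of $\ln(1+r_k)$ along the times $s+n\tau$. Its average
over $s\in[0,\tau)$ is $\E\ln(1+r_k)$, by ergodicity of the flow. We may therefore
choose $s$ so that the limit does not exceed this value. Multiplying the bounds
(\ref{T}) gives the stated rate. The same estimate, started at times tending to
$-\infty$, shows that two bounded responses coincide when $a_k>0$.
\end{proof}

Thus the lack of saturation noticed in Ref.~\cite{slk} is real for all exponents
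beyond the first, but it is no obstacle to GS. When the zeros are simple and $\A$
contains no equilibrium, the gap $\lambda_1-\lambda_2$ is at least
$(1-o(1))\ln k/(2\tau_2)$.

Part (iii) also frees Theorems~\ref{t1} and~\ref{t2} from the restriction to
stationary regimes. For large $k$, every solution of (\ref{resp}) converges to
the stationary response, together with its derivative. By (\ref{stab}), its lower
and upper mean frequencies lie between $\Omega_2(k,h+\eps)$ and, when
$0<\eps<h$, $\Omega_2(k,h-\eps)$. Both theorems are stable under such small
changes of $h$.

\subsection{Recurrence based indices and localized sets}

The indicators used in Ref.~\cite{slk} cannot detect the mismatch. Let
$P_i(t;\varrho)$ be the probability that a $d$-dimensional delay vector of $x_i$
returns to within distance $\varrho$ after the time $t$. By (\ref{ybd}),
\[
P_1(t;\varrho-\kappa)\le P_2(t;k\varrho)\le P_1(t;\varrho+\kappa),\qquad
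\kappa=\frac{2\sqrt d\,b_2}{ak}.
\]
Fix a finite set of lags. For all but countably many $\varrho$, it follows that
$P_2(t;k\varrho)\to P_1(t;\varrho)$ at these lags. Provided that $P_1$ is not
constant on them, the correlation index CPR and the similarity index
SPR~\cite{romano}, computed with thresholds $\varrho$ and $k\varrho$, both tend
to~$1$.

The same bound produces localized sets. Take the values $a=1$ and $b_1=b_2=5$ of
Ref.~\cite{slk}. Whenever the drive has $x_1(t+\tau_1)=0$ and $x_1(t)>2$, the
response satisfies
\[
|x_2(t+\tau_1)|\le5,\qquad x_2(t)>2b_3/5-5 .
\]
At $b_3=20$ this confines the observed set to the half-strip with $x_2(t)>3$.
Neither argument involves $\gamma$ or $h$. These indicators therefore register
the approximate proportionality $x_2\approx kx_1$, whether or not the turning
points are locked.

\section{Summary and Conclusion}

We have determined how the mean frequency of a driven Ikeda time-delay system
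behaves at strong coupling. The response acquires additional turning points,
whose number is governed by the ratio
$\gamma=b_2|\dot x_1(t_j-\tau_2)|/|\ddot x_1(t_j)|$ at the extrema of the drive.
This ratio does not involve the coupling, so a stronger coupling cannot remove
them. The limiting frequency ratio is given by (\ref{main}). For a drive with a
cusp and a nonexceptional delay, the critical dead band is exactly $b_2$. Below it
the systems are in GS but not in CPS at every large coupling, even though the
indirect indicators signal CPS. The additional oscillations are small in
amplitude, which is why a sufficiently coarse detector does recover the frequency
of the drive.

These results are asymptotic. We give no numerical value for the coupling beyond
which they apply, and so they do not contradict the computations of
Ref.~\cite{slk}, where $b_3\le50$. The description of the drive attractor given
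there suggests a cusp, but we have not proved that the attractor for $a=1$,
$b_1=5$ and $\tau_1=2$ has one, or that it is regular. It also remains open
whether (\ref{main}) holds with equality at $h=0$, and whether the constant
$1/(2\tau_2)$ in Theorem~\ref{t4} is optimal.

\end{document}
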